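\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Time symmetry costs half of the degrees of freedom of a closed universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The corkscrew factory theorem, according to which time-symmetric Friedmann universes have measure zero, is extended to closed solutions of the Einstein--scalar field equations without any assumption of homogeneity. Time-symmetric universes fill at most half of the dimensions of any symplectic family of solutions. A sharp coarse-grained version is proved for infinitely many degrees of freedom: to leading order in the exponent, the probability of approximate time-symmetry is at most the square root of the probability of a single grain of phase space.
\end{abstract}

\maketitle

\section{Introduction}

The global approach to the arrow of time rests on a quantitative question: {\it How improbable is a universe that looks the same in both directions of time?} Castagnino, Lara and Lombardi \cite{CLL} answered it for a FRW universe filled with a scalar field. The symmetric trajectories form a surface in a three-dimensional phase space, so they have measure zero. If the phase space is a cube of side $L$ divided into grains of size $\varepsilon$, they occupy a fraction of order $\varepsilon/L$. This is the ``corkscrew factory theorem'', named after an analogy due to Price \cite{Price}. Its conclusion was later asserted for all the space-times of general relativity \cite{ACL}, but the only argument for it that we know is this count of dimensions. The count needs finitely many variables and a cosmic time. A general solution has neither, and a time-reversing isometry need not be an involution or have fixed points.

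What is known without homogeneity is of a different kind. Ebin \cite{Ebin} and Mounoud \cite{Mounoud} proved that generic metrics on a compact manifold have no isometries, but they impose no field equations. Beig, Chru\'sciel and Schoen \cite{BCS} proved that generic vacuum data in several classes have no Killing fields. Gicquaud and Gl\"ockle \cite{GG} have recently shown that the metrics with conformal Killing fields have arbitrarily high codimension. These last two results concern continuous symmetries and do not exclude a time reflection. None of the four estimates a probability.

The aim of this paper is to prove both the exact and the coarse-grained corkscrew theorem in the full nonlinear theory, with optimal exponents. The mechanism is that evolution preserves the symplectic form, whereas time reversal changes its sign.

\section{Time-symmetry}

Castagnino and Lombardi \cite{CL} distinguish the space-times that have some isometry reversing the time-orientation from those in which this isometry also fixes a slice of cosmic time. We adopt the first notion. Since it is the wider one, our upper bounds apply to both.

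Let $\Sigma$ be a closed connected 3-manifold. We consider smooth, globally hyperbolic solutions $\Psi=(g,\phi)$, with Cauchy surface $\Sigma$, of the theory with Lagrangian $R-\frac12|d\phi|^2-V(\phi)$. Here $\phi$ has $d\geq0$ real components and $V$ is any smooth potential. The case $d=0$ is vacuum with an arbitrary cosmological constant. Let $G$ be a finite group of orthogonal transformations of $\phi$ that preserve $V$; in \cite{CLL}, $G=\{\pm1\}$. A maximal globally hyperbolic solution is {\it time-symmetric} if some diffeomorphism $\Theta$ reverses the time-orientation and satisfies $\Theta^*g=g$ and $\Theta^*\phi=a\phi$, with $a\in G$.

The data on a spacelike slice are $x=(\gamma,\phi,\pi,\pi_\phi)$: the induced metric, the scalar fields and their momentum densities. They satisfy the constraints ${\cal C}(x)=({\cal H},{\cal J})=0$, where
\begin{align*}
{\cal H}&=|\gamma|^{-1/2}\left(\pi^{ij}\pi_{ij}-\tfrac12({\rm tr}\,\pi)^2+\tfrac12|\pi_\phi|^2\right)+|\gamma|^{1/2}\left(-R_\gamma+\tfrac12|d\phi|^2+V\right),\\
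{\cal J}_i&=-2\gamma_{ij}\nabla_k\pi^{jk}+\pi_\phi\cdot\partial_i\phi .
\end{align*}
A fixed reference metric on $\Sigma$ identifies densities with tensors and defines the Sobolev norms. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. Let $J(q,p)=(p,-q)$, where $q$ stands for $(\gamma,\phi)$ and $p$ for the momenta. The symplectic form is $\Omega(h,k)=\langle h,Jk\rangle$, and it is invariant under the diffeomorphisms of $\Sigma$. Let $P_x$ be the linearization of ${\cal C}$ at $x$. Its adjoint $P_x^*$ acts on pairs $\nu=(N,\beta)$ of a lapse and a shift. We will use three standard facts \cite{FM,Moncrief,SJ,Racz}.

(a) If a spacelike embedding into a solution moves with lapse and shift $\nu$, where the lapse may have any sign, the induced data obey
\begin{equation}
\dot x=JP_x^*\nu . \label{adm}
\end{equation}
Since the constraints persist, $P_xJP_x^*=0$ whenever ${\cal C}(x)=0$.

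(b) If ${\cal C}(x)=0$, each solution of $P_x^*\nu=0$ is the lapse and shift of a unique Killing field that is defined near the slice and annihilates $\phi$. We call $x$ {\it regular} if there is no nonzero solution.

(c) Put $\|\nu\|_*=\|N\|_{H^2}+\|\beta\|_{H^1}$. The kernel of $P^*_{\bar x}$ is finite-dimensional. If $\Pi$ is the $L^2$ projection on it, then for all $x,x'$ that are $C^2$-close to $\bar x$,
\begin{equation}
\|(P_x^*-P_{x'}^*)\nu\|\leq C\|x-x'\|_{C^2}\|\nu\|_*,\qquad \|\nu\|_*\leq C\left(\|P_x^*\nu\|+\|\Pi\nu\|\right). \label{korn}
\end{equation}
The first inequality is read off from the coefficients. For the second, one component of $P^*_{\bar x}\nu$ is ${\cal L}_\beta\gamma$ plus a multiple of $N$. Another is, up to a factor, $\nabla\nabla N-\gamma\nabla^2N$ plus terms linear in $N,\beta,\nabla\beta$. Korn's inequality then gives $\|\nu\|_*\leq C(\|P^*_{\bar x}\nu\|+\|\nu\|)$. Rellich's theorem replaces $\|\nu\|$ by $\|\Pi\nu\|$, and the first inequality replaces $\bar x$ by $x$. In particular, regularity is an open condition.

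Time reversal acts on data by
\[
T_a(\gamma,\phi,\pi,\pi_\phi)=(\gamma,a\phi,-\pi,-a\pi_\phi),\qquad T=T_1 .
\]
It preserves the norm and changes the sign of $\Omega$. It also takes $({\cal H},{\cal J})$ to $({\cal H},-{\cal J})$, so it preserves regularity.

A {\it history} is a pair $\mathfrak h=(\Psi,\iota)$. Here $\Psi$ is a solution on $D=[-1,1]\times\Sigma$ for which $t$ increases to the future and has spacelike level sets, and $\iota$ is a spacelike embedding of $\Sigma$ in the interior of $D$. The image of $\iota$ is automatically a Cauchy surface \cite{BILY}. We denote by $x(\mathfrak h)$ the data induced on $t=0$, and by $z(\mathfrak h)$ the data induced by $\iota$. With the $C^\infty$ topology, histories form a separable, completely metrizable space.

The maximal development of $x$ is time-symmetric if and only if there are a history and an $a\in G$ with
\begin{equation}
x(\mathfrak h)=x,\qquad z(\mathfrak h)=T_ax . \label{sym}
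\end{equation}
Indeed, every spacelike Cauchy surface is a level set of a temporal function whose level sets are Cauchy surfaces \cite{BS}. Given $\Theta$, we take for $\iota$ the image of the initial slice under $\Theta$, and rescale such a function so that $D$ contains it. Conversely, (\ref{sym}) produces $\Theta$ by the uniqueness of the maximal development \cite{CBG,Ringstrom}. We will establish two points:

1.- The time-symmetric universes fill at most {\it half of the dimensions} of any symplectic family. Hence they are null for every nondegenerate Gaussian measure on a chart of regular data.

2.- In an infinite-dimensional cube of regular data, the Liouville probability of satisfying (\ref{sym}) within $\varepsilon$, with $\mathfrak h$ in any fixed compact set, is at most the {\it square root} of the probability of one grain, to leading order in the exponent.

Both bounds are attained. Both come from the inequality of the next section.

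\section{The triangle lemma}

It is classical that the fixed points of an anti-symplectic involution form a Lagrangian submanifold \cite{Meyer}. We cannot apply this fact to (\ref{sym}), since that equation contains an unknown embedding, loses derivatives, and will be satisfied only approximately. We will replace it by a bound on the symplectic area of a small triangle.

Let us fix a history $\bar{\mathfrak h}=(\bar\Psi,\bar\iota)$, with data $\bar x$ and $\bar z$, and describe the histories near it.

First we join its two slices. By \cite{BS} they are the zero sets of two Cauchy temporal functions on the interior of $D$. The convex combinations of these functions are temporal, and they change sign exactly once on each integral curve of a fixed timelike vector field. Their zero sets thus give a smooth path of spacelike embeddings $\bar\iota_s$, $0\leq s\leq1$. Here $\bar\iota_1=\bar\iota$, and $\bar\iota_0$ is the initial slice parametrized by some diffeomorphism $\psi$ of $\Sigma$. The path lies in the interior of a smaller slab $D'$. For a small pair $X=(N,\beta)$ we put
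\[
\iota_{X,s}=\exp_{\bar\iota_s}\big(s\,(N\bar n_s+d\bar\iota_s\,\beta)\big),\qquad \iota_X=\iota_{X,1},
\]
where $\bar n_s$ is the future unit normal and $\exp$ belongs to an auxiliary Riemannian metric on $D$.

Next we fix the gauge, as in the usual proof of Cauchy stability \cite{HE,Ringstrom}. For $\Psi$ near $\bar\Psi$, let $f$ be the wave map from $g$ to $\bar g$ that is the identity on $t=0$ and takes the unit normal to the unit normal there. It depends continuously on $\Psi$ and is the identity for $\bar\Psi$, so $f_*\Psi$ is defined on $D'$. This field solves a quasilinear system of wave equations whose Cauchy data are smooth functions of the 1-jet of $x=x(\mathfrak h)$. It therefore depends only on $x$, and we call it $\Psi_x$. The energy estimate for the difference of two solutions gives
\begin{equation}
\|\Psi_x-\Psi_{x'}\|_{C^k(D')}\leq C\|x-x'\|_{H^{k+3}},\qquad k\leq4 . \label{lip}
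\end{equation}
If $\iota$ is near $\bar\iota$, then $f\circ\iota=\iota_X$ for a unique small $X$, which depends continuously on $\mathfrak h$. Let $Z(x,X)$ be the data that $\Psi_x$ induces on $\iota_X$. Then $z(\mathfrak h)=Z(x,X)$.

A {\it window} is an open neighborhood of $\bar{\mathfrak h}$ in which this construction works and $\|x-\bar x\|_{H^{60}},\|X\|_{H^{60}}\leq\delta$. A pair $(x,X)$ is {\it admissible} if $x$ comes from a history in the window and $X$ is any smooth pair with $\|X\|_{H^{60}}\leq\delta$. Let $\Pi$ be the projection on the kernel of $P^*_{\bar z}$.

\medskip
\noindent{\bf Triangle lemma.} {\it Every history has a window and a constant $C$ with the following property. Let $a\in G$ and $0\leq\varepsilon\leq r\leq1$. Let $(x_i,X_i)$, $i=0,1,2$, be admissible pairs with}
\[
\Pi X_i=0,\qquad \|Z(x_i,X_i)-T_ax_i\|\leq\varepsilon,\qquad \|x_i-x_0\|\leq r .
\]
{\it Then}
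\begin{equation}
|\Omega(x_1-x_0,x_2-x_0)|\leq C\,(\varepsilon r+r^{5/2}). \label{tri}
\end{equation}

Put $z_i=Z(x_i,X_i)$ and $Y_i=X_i-X_0$. The fields $x_i-x_0$ and $Y_i$ are bounded in $H^{60}$, so they obey the interpolation inequality $\|h\|_{H^k}\leq C\|h\|^{1-k/60}$. The proof has three steps.

{\it The three embeddings are close.} By (\ref{adm}), the derivative of $Z(x_0,\cdot)$ at $X_0$ is $Y\mapsto JP^*_{z_0}AY$. Here $A$ is the pointwise linear map that converts $Y$ into a lapse and a shift on $\iota_{X_0}$, and it differs from the identity by $O(\delta)$. We apply (\ref{korn}) to $AY_i$. Since $\Pi Y_i=0$, we have $\|\Pi AY_i\|\leq C\delta\|Y_i\|$, and for small $\delta$ we obtain $\|Y_i\|\leq C\|P^*_{z_0}AY_i\|$.

The value of $Z$ at a point is a smooth function of the 2-jet of $X$ and of the 1-jet of $\Psi_x$ at the image point. Taylor's formula and (\ref{lip}) give
\[
\|P^*_{z_0}AY_i\|\leq\|z_i-z_0\|+C\|x_i-x_0\|_{H^4}+C\|Y_i\|_{C^2}^2 .
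\]
By hypothesis $\|z_i-z_0\|\leq r+2\varepsilon\leq3r$. Since $H^4\subset C^2$, interpolation yields
\[
\|Y_i\|\leq Cr^{14/15}+C\|Y_i\|^{28/15}.
\]
For small $\delta$ the last term can be absorbed, so $\|Y_i\|\leq Cr^{14/15}$. Interpolating once more,
\begin{equation}
\|x_i-x_0\|_{H^6}+\|Y_i\|_{H^6}\leq C\rho,\qquad \rho:=r^{5/6}. \label{rho}
\end{equation}

{\it The area is almost conserved.} For small $\delta$ the embeddings $\iota_{X_i,s}$ are spacelike in $\Psi_{x_i}$. Let $y_i(s)$ be the data induced on them, and $\nu_i(s)$ the lapse and shift of the path. Then $y_i(0)=\psi^*x_i$ and $y_i(1)=z_i$. By (\ref{lip}), (\ref{rho}) and $H^6\subset C^4$, the differences $h_i=y_i-y_0$ and $\nu_i-\nu_0$ are $O(\rho)$ in $C^2$. Expanding (\ref{adm}) and the constraints about $(y_0,\nu_0)$, we find
\[
\dot h_i=J\left(P^*_{y_0}(\nu_i-\nu_0)+Mh_i\right)+O(\rho^2),\qquad P_{y_0}h_i=O(\rho^2).
\]
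The operator $M$ is the Hessian of $y\mapsto\langle\nu_0,{\cal C}(y)\rangle$ at $y_0$. It is symmetric, so it cancels in the derivative of $\Omega(h_1,h_2)$:
\[
\frac{d}{ds}\Omega(h_1,h_2)=\langle\nu_1-\nu_0,P_{y_0}h_2\rangle-\langle\nu_2-\nu_0,P_{y_0}h_1\rangle+O(\rho^3)=O(\rho^3).
\]
We integrate over $s$ and use the invariance of $\Omega$ under $\psi$:
\[
\Omega(z_1-z_0,z_2-z_0)=\Omega(x_1-x_0,x_2-x_0)+O(r^{5/2}).
\]

{\it The area is almost reversed.} The difference $z_i-z_0$ is within $2\varepsilon$ of $T_a(x_i-x_0)$. Therefore
\[
\Omega(z_1-z_0,z_2-z_0)=-\Omega(x_1-x_0,x_2-x_0)+O(\varepsilon r).
\]
Subtracting the last two equations gives (\ref{tri}). q.e.d.

\section{The half-dimension theorem}

Berezovik and Karasev \cite{BK} and M.~and C.~de Gosson \cite{dG} have noted that the Blaschke--Santal\'o inequality bounds the volume of a convex body in terms of its symplectic polar. We use their observation to turn (\ref{tri}) into a count of grains. The inequality \cite{Santalo} says that a centrally symmetric convex body $K\subset{\mathbb R}^{2n}$ and its polar $K^\circ$ satisfy $|K|\,|K^\circ|\leq v^2$, where $v$ is the volume of the unit ball.

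\medskip
\noindent{\bf Counting lemma.} {\it Consider a real inner product space with an orthogonal complex structure $J$, the form $\Omega=\langle\cdot,J\cdot\rangle$, and a $J$-invariant subspace $E$ of dimension $2n$. Let $0<r'\leq r$. Let $A$ be a subset of the ball of radius $r$ about $0$ whose points lie within $r'/4$ of $E$. If $|\Omega|\leq b\,rr'$ on $A\times A$, then $A$ is covered by at most $[16(b+2)r/r']^n$ balls of radius $r'$ centered in $A$.}

\medskip
Take finitely many points of $A$ at mutual distances at least $r'$, and project them on $E$. The projections are at mutual distances at least $r'/2$. Since $E$ and $E^\perp$ are $\Omega$-orthogonal, we have $|\Omega|\leq(b+1)rr'$ on pairs of projections. Let $K\subset E$ be their symmetric convex hull plus the ball of radius $r'/4$. Then $|\Omega|\leq c_0:=(b+2)rr'$ on $K\times K$, which means that $JK\subset c_0K^\circ$. Hence
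\[
|K|^2\leq c_0^{2n}|K|\,|K^\circ|\leq c_0^{2n}v^2 .
\]
The balls of radius $r'/4$ about the projections lie in $K$ and have disjoint interiors. Their number is thus at most $c_0^n(4/r')^{2n}$. A maximal set of such points provides the covering. q.e.d.

\medskip
We call a smooth family $x(\lambda)$ of solutions of the constraints {\it symplectic} if the pull-back $\omega$ of $\Omega$ to the parameter space is nondegenerate. Its members may have Killing fields.

\medskip
\noindent{\bf Theorem 1.} {\it In a symplectic family with $2n$ parameters, the data whose maximal development is time-symmetric form a set of Hausdorff dimension at most $n$.}

\medskip
By Darboux's theorem we may suppose that $\omega$ is the standard form on an open subset of ${\mathbb R}^{2n}$. Fix $a\in G$ and $0<\eta<1$. Let ${\cal S}$ be the separable metric space of the pairs $(\lambda,\mathfrak h)$ that satisfy (\ref{sym}) with $x=x(\lambda)$. We claim that each $(\bar\lambda,\bar{\mathfrak h})\in{\cal S}$ has a neighborhood in ${\cal S}$ in which any two points satisfy
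\begin{equation}
|\omega(\lambda_1-\bar\lambda,\lambda_2-\bar\lambda)|\leq\eta r^2,\qquad r=\max_i|\lambda_i-\bar\lambda| . \label{flat}
\end{equation}

Take a window about $\bar{\mathfrak h}$, and represent a nearby point of ${\cal S}$ by $(x,X)$, with $x=x(\lambda)$. We must first arrange that $\Pi X=0$. For small $\xi\in\ker P^*_{\bar z}$, let $f_\xi$ be the time-one flow of the Killing field of $\bar\Psi$ given by (b). Define $X^\xi$ by $\iota_{X^\xi}=f_\xi\circ\iota_X$. The derivative of $\xi\mapsto\Pi X^\xi$ at $\xi=0$, $X=0$ is the identity. By the implicit function theorem there is a $\xi$ with $\Pi X^\xi=0$. Both $\xi$ and $X^\xi$ tend to zero as $\mathfrak h\to\bar{\mathfrak h}$, so $(x,X^\xi)$ is admissible.

Now $Z(x,X^\xi)$ are the data induced on $\iota_X$ by $f_\xi^*\Psi_x$. Because $f_\xi$ preserves $\bar\Psi$,
\[
f_\xi^*\Psi_x-\Psi_x=(f_\xi^*-1)(\Psi_x-\bar\Psi).
\]
Near the slice this has $C^1$ norm at most $C|\xi|\,\|\Psi_x-\bar\Psi\|_{C^2}\leq C|\xi|\,|\lambda-\bar\lambda|$. Since $Z(x,X)=T_ax$, it follows that
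\[
\|Z(x,X^\xi)-T_ax\|\leq C|\xi|\,|\lambda-\bar\lambda| .
\]
Apply the triangle lemma to $(\bar x,0)$ and to two pairs corrected in this way. It bounds $|\Omega(x(\lambda_1)-\bar x,x(\lambda_2)-\bar x)|$ by $C\max_i|\xi_i|\,r^2+Cr^{5/2}$. This area differs from $\omega(\lambda_1-\bar\lambda,\lambda_2-\bar\lambda)$ by $O(r^3)$, so (\ref{flat}) holds in a small enough neighborhood.

For each integer $l$, consider the points of ${\cal S}$ whose neighborhood contains a ball of radius $1/l$. Divide them into countably many pieces of diameter less than $1/l$. As $l$ varies, these pieces cover ${\cal S}$. Let $A\subset{\mathbb R}^{2n}$ be the projection of one of them. It is bounded, and (\ref{flat}) holds for any three of its points. By the counting lemma, with $b=1$ and $r'=\eta r$, the part of $A$ within $r$ of one of its points is covered by $(48/\eta)^n$ balls of radius $\eta r$ centered in $A$. Iterating, we get
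\[
\dim A\leq n\,\frac{\log(48/\eta)}{\log(1/\eta)} .
\]
The same bound holds for the countable union over the pieces and over $a$. Finally we let $\eta\to0$. q.e.d.

\medskip
For FRW universes with compact slices and one field, a surface transversal to the trajectories in the constraint manifold is a symplectic family with $n=1$. Theorem 1 then gives the exact theorem of \cite{CLL}.

Let us pass to infinitely many parameters. Let $x_*$ be regular, take its metric as the reference metric, and put $P=P_{x_*}$. We use the chart of Fischer and Marsden \cite{FM}. By (c), the operator $PP^*$ is invertible and elliptic in the sense of Douglis and Nirenberg. The implicit function theorem and elliptic regularity show that the smooth solutions of the constraints near $x_*$ are
\[
x(u)=x_*+u+P^*w(u),\qquad u\in\ker P,\quad \|u\|_{H^5}<\delta ,
\]
where $w$ is a smooth map of smooth fields with $w(0)=0$. For small $\delta$ all these data are regular, and
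\begin{equation}
\|x(u)-x(u')-(u-u')\|\leq\tfrac1{10}\|u-u'\| . \label{chart}
\end{equation}
To see this, put $h=x(u)-x(u')$, $w=w(u)-w(u')$ and $y=P^*w$. Let $\tilde P$ be the mean of $P_x$ over the segment from $x(u')$ to $x(u)$. Then $\tilde Ph=0$ and $Ph=Py$, so (\ref{korn}) gives
\[
\|y\|^2=\langle(P-\tilde P)^*w,h\rangle\leq C\delta\,\|y\|\,\|h\| .
\]
Since $h=u-u'+y$, this implies (\ref{chart}).

Moncrief \cite{Moncrief} splits $\ker P$ into the gauge directions, which form the range of $JP^*$, and the physical ones,
\[
W=\ker P\cap\ker PJ .
\]
The space $W$ is $J$-invariant, and we will see in Section V that it is infinite-dimensional. The range of $P^*$ is $\Omega$-orthogonal to $W$ by definition, and to itself because $PJP^*=0$. So the chart is exactly canonical on $W$:
\begin{equation}
\Omega\big(x(u_1)-x(u_0),\,x(u_2)-x(u_0)\big)=\Omega(u_1-u_0,u_2-u_0),\qquad u_i\in W . \label{darboux}
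\end{equation}

\medskip
\noindent{\bf Corollary.} {\it Let $\mu$ be a Borel probability measure on the Fr\'echet space $\ker P$ whose null sets are preserved by the translations in some dense subspace. Then the set $S$ of the $u$ in the chart for which $x(u)$ is time-symmetric has $\mu(S)=0$.}

\medskip
This covers every Gaussian measure of full support, by the Cameron--Martin theorem \cite{Bogachev}. To prove it, note that $S$ is an analytic set by (\ref{sym}), so it is measurable. Approximating a pair $e,Je\in W$, choose two unit vectors in the dense subspace whose symplectic product is at least $1/2$. Let $E$ be their span. By (\ref{chart}), the part of each plane $u+E$ that lies in the chart is a symplectic family. By Theorem 1 it meets $S$ in a set of zero area. Fubini's theorem gives $\int_E\mu(S-e)\,de=0$. Thus some translate of $S$ by a vector of $E$ is null, and so is $S$. q.e.d.

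This settles the first point of Section II. We turn to the second.

\section{The square-root law}

Gibbons, Hawking and Stewart \cite{GHS} proposed the Liouville measure as the natural one on a set of universes. Schiffrin and Wald \cite{SW} stressed that it must be regularized when there are infinitely many degrees of freedom. We will confine it to a cube, as is done in \cite{CLL}, with one pair of sides for each physical mode.

Put $\Pi_1=P^*(PP^*)^{-1}P$. The orthogonal projection on $W$ is $\Pi_W=1-\Pi_1-J\Pi_1J^{-1}$. It is a pseudodifferential operator of order zero that commutes with $J$. Its principal symbol has rank $(12+2d)-4-4=4+2d$. With $\Delta=1+\nabla^*\nabla$, the operator
\[
B=\Pi_W\Delta\Pi_W+(1-\Pi_W)\Delta(1-\Pi_W)
\]
is positive, has principal symbol $|k|^2$, and commutes with $J$ and $\Pi_W$. So $W$ has an orthonormal basis of pairs $e_j,Je_j$ of eigenvectors, with nondecreasing eigenvalues $\kappa_j^2$ and with $\|e_j\|_{H^m}\leq C_m\kappa_j^m$. The leading term of the heat trace is ${\rm Tr}\,(\Pi_We^{-tB})\sim(4+2d)\,{\rm Vol}(\Sigma)\,(4\pi t)^{-3/2}$. Karamata's theorem then gives Weyl's law,
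\begin{equation}
\#\{j:\kappa_j\leq\kappa\}\sim\frac{(2+d)\,{\rm Vol}(\Sigma)}{6\pi^2}\,\kappa^3 . \label{weyl}
\end{equation}

Choose a smoothing length $\ell>0$, an exponent $\alpha>0$ and an amplitude $\sigma>0$. Our cube is
\[
Q=\Big\{u=\sum_j(q_je_j+p_jJe_j):\ |q_j|,|p_j|\leq\sigma_j\Big\},\qquad \sigma_j=\sigma\,e^{-(\ell\kappa_j)^\alpha}.
\]
It is compact in $C^\infty$. We take $\sigma$ small enough for $Q$ to lie in the chart, so that each $x(u)$ is an exact solution of the constraints. By (\ref{darboux}) the $q_j,p_j$ are canonical coordinates. The {\it Liouville probability} $\mu$ makes them independent and uniformly distributed. Theorem 1, applied to the planes $(q_1,p_1)$, shows that exact time-symmetry has $\mu$-probability zero.

A {\it grain} is an $L^2$ ball of radius $\varepsilon$ centered in $Q$. Define
\[
I(\varepsilon)=\sum_{j:\ \sigma_j>\varepsilon}\log\frac{\sigma_j}{\varepsilon}=\int_\varepsilon^\infty\#\{j:\sigma_j>r\}\,\frac{dr}{r}.
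\]
By (\ref{weyl}), as $\varepsilon\to0$,
\begin{equation}
I(\varepsilon)\sim\frac{\alpha\,c}{\alpha+3}\Big(\log\frac1\varepsilon\Big)^{1+3/\alpha},\qquad c=\frac{(2+d)\,{\rm Vol}(\Sigma)}{6\pi^2\ell^3}. \label{info}
\end{equation}

We must also say where the reversed state is to be looked for. Let ${\cal K}$ be any compact set of histories. This confines the search to a bounded part of each development, and to uniformly spacelike embeddings with bounded derivatives. Let $S_\varepsilon$ be the set of the $u\in Q$ for which some $\mathfrak h\in{\cal K}$ and some $a\in G$ satisfy
\[
x(\mathfrak h)=x(u),\qquad \|z(\mathfrak h)-T_ax(u)\|\leq\varepsilon .
\]

Suppose for a moment that the momenta of $x_*$ vanish. Then $T$ preserves $\ker P$ and the range of $P^*$, and it anticommutes with $J$. It therefore commutes with $\Pi_W$ and $B$, and in this case we choose the basis so that $Te_j=e_j$. Thus $T$ acts by $p_j\to-p_j$, and $x(Tu)=Tx(u)$ by the uniqueness of $w$. Regular data of this kind exist.\footnote{Take a closed hyperbolic manifold, with $d=0$ and $V=-6$. If $P^*(N,\beta)=0$, then $\beta$ is a Killing field and $\nabla^2N=3N$, so both vanish.}

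\medskip
\noindent{\bf Theorem 2.} {\it As $\varepsilon\to0$, every grain has probability $\exp[-(2+o(1))I(\varepsilon)]$. For every regular $x_*$ and every compact ${\cal K}$,}
\begin{equation}
\mu(S_\varepsilon)\leq\exp[-(1-o(1))\,I(\varepsilon)]=\mu({\rm grain})^{1/2-o(1)}, \label{law}
\end{equation}
{\it and the same bound holds for the $\varepsilon$-neighborhood of $S_\varepsilon$. The exponent is optimal. Suppose that the momenta of $x_*$ vanish, and that ${\cal K}$ contains, for each $u\in Q$, a history of $x(u)$ in which $\iota$ is the initial slice.\footnote{Such compact sets exist, by Cauchy stability and the compactness of $Q$.} Then $\mu(S_\varepsilon)=\mu({\rm grain})^{1/2+o(1)}$.}

\medskip
Let $n(r)$ be the least $n$ with $8\sum_{j>n}\sigma_j^2\leq(r/4)^2$. The difference of any two points of $Q$ lies within $r/4$ of the span of the first $n(r)$ pairs. By (\ref{weyl}), $\log(1/\sigma_j)\sim(j/c)^{\alpha/3}$, and hence
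\begin{equation}
n(r)\sim c\,\big(\log(1/r)\big)^{3/\alpha}\qquad(r\to0). \label{modes}
\end{equation}

{\it The measure of a grain.} A ball of radius $r$ confines each coordinate to an interval of length $2r$. Therefore
\begin{equation}
\mu(\mbox{ball of radius }r)\leq\prod_j\min(1,r/\sigma_j)^2=e^{-2I(r)}. \label{ball}
\end{equation}
Conversely, put $n=n(\varepsilon)$. A point of $Q$ belongs to a given grain if each of its first $2n$ coordinates is within $\varepsilon/(2\sqrt n)$ of that of the center. Each of these independent events has probability at least $\min(1,\varepsilon/(4\sqrt n\,\sigma_j))$. The grain thus has probability at least $\exp[-2I(\varepsilon/(4\sqrt n))]$. By (\ref{info}) and (\ref{modes}), $I(\varepsilon/(4\sqrt n))\sim I(\varepsilon)$.

{\it The upper bound.} Consider the histories of ${\cal K}$ that start in $x(Q)$ and satisfy (\ref{sym}) exactly. They form a compact set, which we cover with finitely many windows centered in it. For small $\varepsilon$, compactness forces all the histories in the definition of $S_\varepsilon$ into these windows. At each center $\bar z=T_a\bar x$ is regular, so $\Pi=0$. It is enough to estimate the set $A\subset S_\varepsilon$ that comes from one window and one element of $G$.

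Fix $0<\eta\leq1/2$, put $r_k=\eta^k$, and let $k_1$ be the largest $k$ with $r_k\geq\varepsilon$. For $2\leq k<k_1$ we have
\[
\varepsilon r_k\leq r_kr_{k+1},\qquad r_k^{5/2}\leq r_kr_{k+1}.
\]
Let $u_0,u_1,u_2\in A$, with $\|u_i-u_0\|\leq r_k$. By (\ref{chart}), $\|x(u_i)-x(u_0)\|\leq2r_k$. The triangle lemma and (\ref{darboux}) give
\[
|\Omega(u_1-u_0,u_2-u_0)|\leq b\,r_kr_{k+1},
\]
where $b$ does not depend on $\eta$, $k$ or $\varepsilon$. Put $b'=16(b+2)$. By the counting lemma, the part of $A$ within $r_k$ of $u_0$ is covered by $(b'/\eta)^{n(r_{k+1})}$ balls of radius $r_{k+1}$ centered in $A$.

Since $Q$ is compact, $A$ is covered by $C_\eta$ balls of radius $r_2$ centered in $A$, with $C_\eta$ independent of $\varepsilon$. Iterating, we cover $A$ with ${\cal N}$ balls of radius $r_{k_1}<\varepsilon/\eta$, where
\[
\log{\cal N}\leq\log C_\eta+\log\frac{b'}{\eta}\ \sum_{k=3}^{k_1}n(\eta^k)=\Big(1+\frac{\log b'}{\log(1/\eta)}+o(1)\Big)I(\varepsilon).
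\]
The last step follows from (\ref{info}) and (\ref{modes}). Enlarge each radius by $\varepsilon$ and use (\ref{ball}). Since $I(\varepsilon+\varepsilon/\eta)\sim I(\varepsilon)$, the $\varepsilon$-neighborhood of $A$ has probability at most
\[
\exp\Big[-\Big(1-\frac{\log b'}{\log(1/\eta)}-o(1)\Big)I(\varepsilon)\Big].
\]
As $\eta$ can be taken arbitrarily small, (\ref{law}) follows.

{\it The lower bound.} When the momenta of $x_*$ vanish, (\ref{chart}) gives
\[
\|x(u)-Tx(u)\|\leq2\|u-Tu\|=4\Big(\sum_jp_j^2\Big)^{1/2}.
\]
So $S_\varepsilon$ contains all the points with $\sum_jp_j^2\leq(\varepsilon/4)^2$. We estimate this event as we did for a grain, now with one coordinate for each $j$ instead of two. Its probability is at least $\exp[-(1+o(1))I(\varepsilon)]$. q.e.d.

\medskip
With one pair of modes, a grain has probability of order $(\varepsilon/L)^2$, and its square root is the fraction $\varepsilon/L$ found in \cite{CLL}. In the full theory, (\ref{info}) and (\ref{law}) show that the probability falls faster than any power of $\varepsilon$. The lower bound uses only the moments of time-symmetry on the initial slice. Admitting all the other slices of ${\cal K}$, and all the other kinds of time-reversing isometry, does not change the leading exponent.

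\section{An objection to continuous arrows}

In \cite{CLL,CL} the asymmetry of the universe is used to orient time. Our theorems show that the required asymmetry is almost always present. One might also hope for a rule that selects the future and is stable under small changes of the universe. Such a rule would be a continuous function $F$, with values $\pm1$, that tells whether the normal to the initial slice points to the future. Since $x$ and $Tx$ describe the same solution with opposite normals, it must satisfy $F(Tx)=-F(x)$.

In a two-dimensional space of solutions, the symmetric curves can separate the two signs. But the symmetric universes are too few to do so in the full theory: {\it no such $F$ exists on the time-asymmetric data in any neighborhood of a regular $x_*$ with vanishing momenta.}

Take a small ball in the span of $e_1,Je_1,e_2,Je_2$. It is a $T$-invariant symplectic family. By Theorem 1, its time-symmetric points form a set $S$ of dimension at most 2. Choose $u\notin S$, so that also $Tu\notin S$. The two cones over $S$ with vertices $u$ and $Tu$ have dimension at most 3, so some point $u'$ of the ball lies in neither. The broken line from $u$ through $u'$ to $Tu$ avoids $S$. Then $F$ is constant along it, in contradiction with $F(Tx(u))=-F(x(u))$. q.e.d.

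\section{Conclusion}

The corkscrew factory theorem holds for closed universes without homogeneity, and the fine-tuning that time-symmetry requires can be computed: it is half of the information needed to specify the universe with the same precision. The exact theorem places no restriction on the slices. The coarse-grained one assumes data without Killing fields and a compact set of histories, and we claim nothing about it without these assumptions. The value of $I(\varepsilon)$ depends on the cube chosen, but the exponent $1/2$ does not. Whether this geometrical asymmetry is responsible for the thermodynamic arrow is a separate question, which these theorems do not decide.

\end{document}
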